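\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{notn}{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\p}{\mathfrak p}
\newcommand{\A}{\mathcal A}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Cnd}[1]{{\sf(#1)}}

\title{Subexponential good covers of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simplicial complex with the homotopy type of a $D$-dimensional real Grassmannian is known to need $\exp(\Omega(\sqrt D))$ vertices. We construct good covers of the Grassmannians $G_k(\F^n)$, over the reals, complex numbers or quaternions, by $\exp\bigl(O(k^{3/2}\sqrt n\,\log^{5/2}(2k)\log n)\bigr)$ sets. It follows that the covering type is $\exp(D^{1/2+o(1)})$ whenever $k=n^{o(1)}$, and is subexponential in $D$ whenever $k=o(n/\log^7n)$. The same bounds hold for flag manifolds. We also give an application to universal vector bundles.
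\end{abstract}

\maketitle

\section{Introduction}

The least number of vertices needed to model a space by a simplicial complex is known for very few spaces, even approximately. For models up to homotopy equivalence this number is the \emph{covering type}, introduced by Karoubi and Weibel \cite{KW}. Grassmannians are a natural test case, because a model of a Grassmannian carries universal characteristic classes. The question of how large their models must be was taken up by Govc, Marzantowicz and Pave\v si\'c \cite{GMP2}, who used the methods of \cite{GMP1} to obtain lower bounds for $G_k(\R^n)$ that are quadratic in~$n$.

For real projective space the answer is now known. Adiprasito, Avvakumov and Karasev \cite{AAK} triangulated $\R P^n$ with $\exp(O(\sqrt n\log n))$ vertices, and Frankl, Pach and P\'alv\"olgyi \cite{FPP} lowered this to $\exp(O(\sqrt{n\log n}))$. Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV} then showed that the true order is $\exp(\Theta(\sqrt n))$. They also proved that every real Grassmannian of dimension $D$ has covering type at least $\exp(\Omega(\sqrt D))$. For $k\geq2$ this left open whether the covering type of $G_k(\R^n)$ grows exponentially with $n$, or at the much slower rate of the lower bound; we know of no earlier subexponential upper bound for any such $k$.

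In this article we show that the exponent $1/2$ is the correct one for every fixed $k$, and indeed for $k=n^{o(1)}$. More precisely, for $\F=\R$, $\C$ or $\Hq$ we construct a good cover of $G_k(\F^n)$ by at most
\[ \exp\bigl(Ck^{3/2}\sqrt n\,\log^{5/2}(2k)\,\log n\bigr) \]
sets, where $C$ is an absolute constant (Theorems \ref{t:main} and \ref{t:technical} below). The bound remains subexponential in the dimension until $k$ is within a power of $\log n$ of $n$, and it applies equally to flag manifolds.

The constructions for $\R P^n$ rest on the fact that this space is the quotient of the boundary of a polytope by a group of order two. For $k\geq 2$ the structure group has positive dimension, and we have no such polytope. Our substitute has two ingredients:
\begin{enumerate}[(i)]
\item a rule for selecting roughly $\sqrt{kn}$ rows of an $n\times k$ matrix, such that the rows common to any two selections for the same subspace still have rank $k$;
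\item a cover by sublevel sets of least-squares functions, which are far from small but whose intersections can be shown to be contractible by a Hessian estimate.
\end{enumerate}
The prototype for (i) is the set system of \cite{AAK}, which takes an arbitrary subset of one block of coordinates and at most one coordinate from each other block. Our selection uses blocks of many sizes. It is controlled by a determinant potential of the kind familiar from online row sampling \cite{CMP}, and the rows chosen within a block resemble the spectral spanners of \cite{IMOR}. Morse theory for a smoothed maximum, which we use in (ii), appears in \cite{FHMNV} as a tool for lower bounds.

The limits of the result should be made clear. Our complexes are homotopy equivalent to the manifolds in question, and are not claimed to be homeomorphic to them. For fixed $k$ a factor $\log n$ remains between the two bounds in the exponent, and we say nothing new when $k$ is proportional to $n$.

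The upper bound needs only linear algebra, gradient flows and the nerve theorem. The lower bounds in Section \ref{s:app} come from \cite{FHMNV}.

\section{Definitions and preliminaries}

\begin{defn}
An open cover of a space is \emph{good} if every non-empty intersection of finitely many of its members is contractible. If $M$ has the homotopy type of a finite complex, its \emph{covering type} $\ct(M)$ is the least number of vertices of a simplicial complex homotopy equivalent to~$M$.
\end{defn}

This agrees with the original definition in \cite{KW}; see \cite{GMP1}. By the nerve theorem \cite[Corollary 4G.3]{Hat}, a paracompact space is homotopy equivalent to the nerve of any good cover. Thus a good cover of a manifold $M$ by $v$ sets shows that $\ct(M)\leq v$.

\begin{notn}
Throughout, $\F$ is $\R$, $\C$ or $\Hq$, and $d=\dim_\R\F$. Vectors in $\F^n$ are columns, with scalars acting on the right, and $[n]=\{1,\dots,n\}$. If $Z$ is a matrix or vector with $n$ rows, then $z_i$ is its $i$th row and $Z_I$ consists of the rows indexed by $I\subseteq[n]$. We write $|Z|$ for the Frobenius norm and $\norm Z$ for the operator norm, so that $\norm\gamma\leq|\gamma|$ and $|Z\gamma|\leq|Z|\,\norm\gamma$.

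For a positive definite Hermitian $k\times k$ matrix $\Gamma$ and $\theta\in\F^k$ we put $\Gamma[\theta]=\theta^*\Gamma\theta$. Every row vector $z$ then satisfies
\begin{equation}\label{eq:dual}
|z\Gamma^{-1/2}|^2=\max_{\theta\neq0}\frac{|z\theta|^2}{\Gamma[\theta]}\;.
\end{equation}
\end{notn}

\begin{defn}\label{d:flag}
Let $0<k_1<\dots<k_r=k<n$. The manifold $M$ of chains of subspaces $V_1\subset\dots\subset V_r\subset\F^n$ with $\dim V_j=k_j$ will be called a \emph{flag manifold of rank $k$ in $\F^n$}.
\end{defn}

\begin{eg}
For $r=1$ we obtain the Grassmannian $G_k(\F^n)$, of real dimension $dk(n-k)$. The dimension of any flag manifold of rank $k$ in $\F^n$ lies between $dk(n-k)$ and $dkn$.
\end{eg}

Let $\p$ be the real algebra of $k\times k$ matrices over $\F$ which preserve each coordinate subspace $\F^{k_j}\subseteq\F^k$, and let $P$ be its group of invertible elements. For a Grassmannian, $\p$ consists of all $k\times k$ matrices. An $n\times k$ matrix $X$ of rank $k$ represents the flag $[X]=(X\F^{k_j})_j$, and $[X]=[X']$ if and only if $X'=Xg$ for some $g\in P$. Every flag has an \emph{orthonormal} representative, meaning one with $X^*X=1$.

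The real vector space $X\p$ depends only on $[X]$. The tangent space to $M$ at $[X]$ is identified with $\F^{n\times k}/X\p$, a matrix $Z$ corresponding to the velocity of $t\mapsto[X+tZ]$. If $Z$ represents a tangent vector with respect to $X$, then $Zg$ represents it with respect to $Xg$.

\subsection*{A criterion for contractibility}
The sets in our cover will not come with any evident convexity, so we need the following replacement.

\begin{lemma}\label{l:morse}
Let $(q_a)_{a\in A}$ be a finite non-empty family of smooth functions on a closed manifold $M$, and let $U$ be the set on which all of them are less than~$1$. Suppose that the following conditions hold.
\begin{itemize}
\item[\Cnd{C}] Whenever $\max_aq_a(x)\leq4$ and $\xi$ is a non-zero tangent vector at $x$, there is a smooth curve $c$ with $c(0)=x$ and $c'(0)=\xi$ such that $(q_a\circ c)''(0)>0$ for every $a\in A$.
\item[\Cnd{P}] Any two points of $U$ are joined by a path on which $\max_aq_a\leq2$.
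\end{itemize}
Then $U$ is empty or contractible.
\end{lemma}

The letters stand for \emph{convex} and \emph{path}. Note that the curve in \Cnd{C} has to serve for all $a$ at once.

\begin{proof}
Assume $U\neq\emptyset$, and for $p>0$ put $f_p=\sum_{a\in A}e^{p(q_a-1)}$. The open sets $U_p=\{f_p<1\}$ increase with $p$ and have union $U$. Let $K\subseteq U$ be compact and non-empty, and choose $p$ so large that $K\subseteq U_p$ and $e^{2p}>|A|$.

On $\Omega=\{f_p<e^{3p}\}$ each $q_a$ is less than $4$. Along a curve supplied by \Cnd{C}, the function $f_p$ has positive second derivative at $0$. Hence every critical point of $f_p$ in $\Omega$ is a non-degenerate local minimum. On a path supplied by \Cnd{P} we have $f_p\leq|A|e^p<e^{3p}$, so $U$ lies in a single component $\Omega_0$ of $\Omega$.

Choose a Riemannian metric, and consider the downward gradient flow of $f_p$. A trajectory starting in $\Omega_0$ stays in a compact subset of $\Omega_0$, so it converges to one of these minima. The basins of the minima are open and disjoint. Since $\Omega_0$ is connected, it therefore contains exactly one minimum $z$. The flow preserves $U_p$, so $z\in U_p$, and in finite time the flow carries $K$ into a small ball about $z$ contained in $U_p$.

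Thus the inclusion of any compact subset into $U$ is null-homotopic. So $U$ is weakly contractible and, being a manifold, contractible.
\end{proof}

\section{Covers by least-squares functions}

\subsection*{Statement of the main theorem}

\begin{thm}\label{t:main}
There is an absolute constant $C$ such that every flag manifold $M$ of rank $k$ in $\F^n$ has a good cover by at most
\begin{equation}\label{eq:main}
\exp\bigl(Ck^{3/2}\sqrt n\,\log^{5/2}(2k)\,\log n\bigr)
\end{equation}
sets. In particular $\ct(M)$ is at most this number.
\end{thm}

We shall prove a more explicit statement, which describes the sets.

\begin{defn}
Let $C_a$ be an $n\times k$ matrix, and let $\norm{\cdot}_a$ be a norm on $\F^{n\times k}$ given by a real inner product $\langle\cdot,\cdot\rangle_a$. The associated \emph{least-squares function} on $M$ is
\[ q_a([X])=\min_{Y\in X\p}\norm{Y-C_a}_a^2\;. \]
\end{defn}

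The minimum is attained at the orthogonal projection of $C_a$ onto $X\p$. This projection depends smoothly on $[X]$, and hence so does $q_a$.

\begin{thm}\label{t:technical}
Let $n\geq32$. There is a family $(q_a)_{a\in\A}$ of least-squares functions on $M$, with $|\A|$ bounded by \eqref{eq:main}, such that the sets $U_a=\{q_a<1\}$ form a good cover of $M$.
\end{thm}

Only finitely many flag manifolds have $n<32$, and each of them has a finite good cover. So Theorem \ref{t:main} follows from Theorem \ref{t:technical} after enlarging $C$.

\subsection*{Choice of parameters}
\emph{Until the end of Section \ref{s:proof}} we fix $M$, with $n\geq32$. Let $m$ be the least positive integer such that
\begin{equation}\label{eq:m}
2^m>44k(m+1)\;.
\end{equation}
Then $2\leq m\leq n-1$, and minimality gives $2^m\leq88km$. In particular $m=O(\log2k)$. We put
\[ N=n^{5(m+1)},\qquad \delta=N^{-1},\qquad \rho=N^{-4},\qquad \sigma=6(m+1)\sqrt{2^mn}\;. \]
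Informally, we shall record at most $\sigma$ rows of a matrix, to within an error $\rho$, and regard quantities of size $\delta$ as negligible when deciding which rows to record.

\section{Selecting rows}

Let $\beta=\lceil\sqrt{n/2^m}\,\rceil$. For $0\leq s\leq m+1$, cut $[n]$ into consecutive intervals of length $2^{m+1-s}\beta$, the last of which may be shorter. We call these the \emph{blocks of level $s$}, and write $B_s(i)$ for the one containing $i$. Each block of level $s$ is a union of blocks of level $s+1$.

\begin{defn}
A \emph{scheme} is a family of subsets $W_s,R_s\subseteq[n]$, for $0\leq s\leq m$, such that:
\begin{enumerate}[(i)]
\item $\emptyset=W_0\subseteq W_1\subseteq\dots\subseteq W_m$, and $W_s$ is a union of blocks of level $s$;
\item $R_m=\emptyset$;
\item $|W_m|+\sum_s|R_s|\leq\sigma$.
\end{enumerate}
Its \emph{support} is $S=W_m\cup\bigcup_sR_s$. For $0\leq s\leq m$ and $i\in[n]$ we put
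\[ J(s,i)=W_s\cup\bigl(R_s\cap B_{s+1}(i)\bigr)\subseteq S\;. \]
An $n\times k$ matrix $X$ \emph{fits} the scheme if
\begin{equation}\label{eq:fit}
|x_i\theta|^2\leq n\bigl(\delta^2|\theta|^2+|X_{J(s,i)}\theta|^2\bigr)
\qquad(0\leq s\leq m,\ i\in[n],\ \theta\in\F^k).
\end{equation}
\end{defn}

One may think of $W_s$ as the blocks which have been taken whole by stage $s$, and of $R_s$ as containing a few representatives from each of the other blocks of level $s+1$.

\begin{propn}\label{p:scheme}
Every orthonormal $n\times k$ matrix $X$ fits some scheme.
\end{propn}

\begin{proof}
For $J\subseteq[n]$ let $Q_J(\theta)=\delta^2|\theta|^2+|X_J\theta|^2$, regarded as a real quadratic form on $\F^k\cong\R^{dk}$. Its determinant increases with $J$ and lies between $\delta^{2dk}$ and $2^{dk}$. Say that row $i$ \emph{escapes} $J$ if $|x_i\theta|^2>nQ_J(\theta)$ for some $\theta$. In that case $i\notin J$. Moreover $Q_{J\cup\{i\}}$ dominates $Q_J$ and has an eigenvalue greater than $n$ relative to it, so
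\begin{equation}\label{eq:det}
\det Q_{J\cup\{i\}}\geq n\det Q_J\;.
\end{equation}

We maintain a set $W$, initially empty, and carry out stages $s=0,1,\dots,m$. At stage $s$ put $r_s=2^{m-s}$, and treat the blocks $B$ of level $s+1$ one after another, as follows. Starting from $J=W$, repeatedly add to $J$ a row of $B$ which escapes $J$, until either $r_s$ rows have been added or no row of $B$ escapes.
\begin{itemize}
\item If $r_s$ rows were added, call $B$ \emph{heavy}, and add to $W$ the whole block of level $s$ which contains $B$.
\item Otherwise leave $W$ unchanged, and put the added rows into $R_s$.
\end{itemize}
Let $W_s$ be the value of $W$ at the end of stage $s$. Condition \eqref{eq:fit} holds for $i$ in a heavy block, because then $i\in W_s$. It holds for $i$ in any other block, because $i$ did not escape a subset of $J(s,i)$.

By \eqref{eq:det}, each heavy block at stage $s$ multiplies $\det Q_W$ by at least $n^{r_s}$. If $h_s$ is the number of such blocks, then by \eqref{eq:m}
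\[ \sum_{s=0}^mh_sr_s\leq\frac{dk\log(2N^2)}{\log n}\leq44k(m+1)<2^m. \]
Since $r_0=2^m$, we get $h_0=0$ and so $W_0=\emptyset$. Since $r_m=1$, we have $R_m=\emptyset$. Also $W_s$ is a union of blocks of levels at most $s$, and hence of blocks of level $s$.

It remains to check the sizes. Stage $s$ adds at most $h_s\cdot2r_s\beta\leq2^{m+1}\beta$ rows to $W$, while
\[ |R_s|\leq r_s\Bigl\lceil\frac n{r_s\beta}\Bigr\rceil\leq\frac n\beta+2^m. \]
If $2^m\leq n$ then $\beta\leq2\sqrt{n/2^m}$, and these two contributions total at most $6\sqrt{2^mn}$. If $2^m>n$ the same bound holds, since each contribution is at most $n$. Summing over $s$ gives (iii).
\end{proof}

A matrix will usually fit many schemes, and there is no continuous way to choose between them. The next lemma shows that any two of the choices must overlap substantially. It is stated for a single vector, and with a weaker constant than in \eqref{eq:fit}, since this is the form needed later.

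\begin{lemma}[Overlap lemma]\label{l:overlap}
Suppose that $v\in\F^n$ satisfies
\begin{equation}\label{eq:dom}
|v_i|^2\leq n^7\bigl(|v_{J(s,i)}|^2+\delta^2|v|^2\bigr)\qquad(0\leq s\leq m,\ i\in[n])
\end{equation}
for each of two schemes, with supports $S$ and $S'$. Then $|v|\leq N\,|v_{S\cap S'}|$.
\end{lemma}

\begin{proof}
Denote the schemes by $(W_s,R_s)$ and $(W'_s,R'_s)$, and put
\[ \varepsilon=|v_{S\cap S'}|^2+\delta^2|v|^2,\qquad\varphi_s=\max\bigl(|v_{W_s}|^2,|v_{W'_s}|^2\bigr). \]
Let $1\leq s\leq m$ and $i\in W_s$. The whole block $B_s(i)$ lies in $W_s$, so $R'_{s-1}\cap B_s(i)\subseteq S\cap S'$. Applying \eqref{eq:dom} to the \emph{second} scheme at stage $s-1$, we find that $|v_i|^2\leq n^7(\varphi_{s-1}+\varepsilon)$.

Sum over $i\in W_s$, and then repeat the argument with the two schemes interchanged. This gives $\varphi_s\leq n^8(\varphi_{s-1}+\varepsilon)$, whence $\varphi_s+\varepsilon\leq n^9(\varphi_{s-1}+\varepsilon)$. As $\varphi_0=0$, it follows that $\varphi_m+\varepsilon\leq n^{9m}\varepsilon$.

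Finally, $J(m,i)=W_m$ for all $i$, so \eqref{eq:dom} at stage $m$ yields
\[ |v|^2\leq n^8(\varphi_m+\varepsilon)\leq n^{9m+8}\varepsilon\leq\tfrac12N^2\varepsilon=\tfrac12N^2|v_{S\cap S'}|^2+\tfrac12|v|^2. \qedhere \]
\end{proof}

\section{Labels and their norms}\label{s:labels}

\subsection*{Constructing the cover}
Fix a scheme, with support $S$, and consider the submatrices $X_S$ as $X$ runs over the orthonormal matrices which fit it. Choose among them a maximal family whose mutual Frobenius distances exceed $\rho/2$. Extend each member of the family by zero rows to an $n\times k$ matrix. A \emph{label} $a$ is a scheme together with one of the matrices $C_a$ obtained from it in this way. We write $S_a$ for the support of the scheme and $\A$ for the set of all labels.

\begin{lemma}\label{l:count}
The number of labels is bounded by \eqref{eq:main}, for a suitable absolute constant $C$.
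\end{lemma}

\begin{proof}
A scheme is determined by the $2m$ sets $W_s\setminus W_{s-1}$ and $R_{s-1}$, for $1\leq s\leq m$, and these have total size at most $\sigma$. So there are at most $(2mn+1)^\sigma$ schemes. For each of them, the matrices $X_S$ lie in a ball of radius $\sqrt k$ in a real space of dimension at most $4k\sigma$. Comparing volumes, a $\rho/2$-separated family of them has at most $(1+4\sqrt k/\rho)^{4k\sigma}$ members. Hence
\[ \log|\A|=O(k\sigma m\log n)=O\bigl(k^{3/2}\sqrt n\,m^{5/2}\log n\bigr), \]
where we used $2^m\leq88km$. Since $m=O(\log 2k)$, the result follows.
\end{proof}

Let $a$ be a label, and abbreviate $C_a$ and $S_a$ to $C$ and $S$. Define
\[ \Gamma_{s,i}=\delta^2\,1+C_{J(s,i)}^*C_{J(s,i)}\;. \]
Since $\norm C\leq1$, the eigenvalues of $\Gamma_{s,i}$ lie in $[\delta^2,2]$. The matrix $C$ agrees on $S$ with an orthonormal matrix which fits the scheme, and it vanishes elsewhere. Therefore \eqref{eq:fit}, and its sum over $i$, give
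\begin{equation}\label{eq:centre}
|c_i\theta|^2\leq n\Gamma_{s,i}[\theta],\qquad |C\theta|^2\geq(n^{-2}-\delta^2)|\theta|^2.
\end{equation}

The norm attached to $a$ is defined by
\[ \boxed{\ \norm Z_a^2=\rho^{-2}|Z_S|^2+n^{-4}\sum_{i\notin S}\sum_{s=0}^m\bigl|z_i\Gamma_{s,i}^{-1/2}\bigr|^2\ } \]
From the bounds on the eigenvalues of $\Gamma_{s,i}$ we obtain, for every $k\times k$ matrix $\gamma$,
\begin{equation}\label{eq:norms}
|Z_S|\leq\rho\norm Z_a,\qquad|Z|\leq2n^2\norm Z_a,\qquad\norm{Z\gamma}_a\leq2N\norm\gamma\,\norm Z_a\;.
\end{equation}
Let $q_a$ be the least-squares function determined by $C_a$ and $\norm\cdot_a$, and let $U_a=\{q_a<1\}$.

\begin{lemma}\label{l:cover}
The sets $U_a$ cover $M$.
\end{lemma}

\begin{proof}
Represent a given flag by an orthonormal matrix $X$, and choose a scheme which $X$ fits (Proposition \ref{p:scheme}). By maximality there is a label $a$ with this scheme such that $|X_S-C_S|\leq\rho/2$. For $i\notin S$ and $J=J(s,i)$, condition \eqref{eq:fit} gives
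\[ |x_i\theta|^2\leq n\bigl(\delta^2|\theta|^2+2|C_J\theta|^2+\tfrac12\rho^2|\theta|^2\bigr)\leq2n\Gamma_{s,i}[\theta]. \]
By \eqref{eq:dual} we conclude that $\norm{X-C}_a^2\leq\frac14+2(m+1)n^{-2}<1$.
\end{proof}

\subsection*{Comparing two labels}
Call a matrix $Y$ \emph{$a$-close} if $\norm{Y-C_a}_a\leq2$.

\begin{lemma}\label{l:close}
Let $Y$ be $a$-close. Then $\norm Y\leq5n^2$, and
\begin{equation}\label{eq:lower}
|Y\theta|\geq|Y_{S_a}\theta|\geq\frac{|\theta|}{2n}\qquad(\theta\in\F^k).
\end{equation}
Moreover, every vector $v=Y\theta$ satisfies \eqref{eq:dom} for the scheme of $a$.
\end{lemma}

\begin{proof}
By \eqref{eq:norms} we have $|Y-C|\leq4n^2$ and $|Y_S-C_S|\leq2\rho$. The first two assertions follow from this, from $\norm C\leq 1$, and from \eqref{eq:centre}.

If $i\notin S$ then $|y_i\Gamma_{s,i}^{-1/2}|^2\leq4n^4$. If $i\in S$ then \eqref{eq:centre} gives
\[ |y_i\theta|\leq|c_i\theta|+2\rho|\theta|\leq(\sqrt n+1)\,\Gamma_{s,i}[\theta]^{1/2}. \]
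In both cases $|v_i|^2\leq4n^4\Gamma_{s,i}[\theta]$. Writing $J=J(s,i)$, which is a subset of $S$, and using \eqref{eq:lower}, we have
\[ \Gamma_{s,i}[\theta]\leq\delta^2|\theta|^2+2|v_J|^2+8\rho^2|\theta|^2\leq8n^2\bigl(|v_J|^2+\delta^2|v|^2\bigr). \]
Since $32n^6\leq n^7$, this proves \eqref{eq:dom}.
\end{proof}

In particular $a$-close matrices have rank $k$. So if $q_a(x)\leq4$, the minimiser in the definition of $q_a(x)$ is itself a representative of $x$. We denote it by $Y_a(x)$.

\begin{propn}\label{p:rigid}
Let $Y_a$ be $a$-close and $Y_b$ be $b$-close, and suppose that $Y_a=Y_bg$ with $g\in P$. Put $I=S_a\cap S_b$. Then $\norm g\leq10n^3$, and every $k\times k$ matrix $\gamma$ satisfies
\begin{equation}\label{eq:rigid}
|\gamma|\leq2nN\,|(Y_a\gamma)_I|\;.
\end{equation}
\end{propn}

\begin{proof}
By Lemma \ref{l:close}, $|g\theta|\leq2n|Y_bg\theta|=2n|Y_a\theta|\leq10n^3|\theta|$.

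The two matrices have the same column space, so each vector $v=Y_a\theta$ satisfies \eqref{eq:dom} for both schemes. Hence $|\theta|\leq2n|v|\leq2nN|v_I|$, by \eqref{eq:lower} and Lemma \ref{l:overlap}. Apply this to each column of $\gamma$.
\end{proof}

\begin{rem}
The point of \eqref{eq:rigid} is that a change of basis can be read off from rows which \emph{both} labels record to within $O(\rho)$. The unrecorded rows may vary by much more than this.
\end{rem}

\section{Proving the main theorem}\label{s:proof}

All that remains is to establish the following.

\begin{propn}\label{p:key}
For every non-empty $A\subseteq\A$, the family $(q_a)_{a\in A}$ satisfies conditions \Cnd{C} and \Cnd{P}.
\end{propn}

\begin{proof}[Proof of Theorem \ref{t:technical}, assuming Proposition \ref{p:key}]
The open sets $U_a$ cover $M$ by Lemma \ref{l:cover}, and their number is estimated in Lemma \ref{l:count}. By Proposition \ref{p:key} and Lemma \ref{l:morse}, each intersection $\bigcap_{a\in A}U_a$ is empty or contractible.
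\end{proof}

We check the two conditions separately. In each case we move along a straight line in the basis belonging to one label, and use Proposition \ref{p:rigid} to show that the line is almost straight for every other label.

\subsection*{Proof of condition \Cnd{C}}
Suppose that $q_a(x)\leq4$ for all $a\in A$, and let $\xi\neq0$ be a tangent vector at $x$. Put $Y_a=Y_a(x)$. Among the matrices which represent $\xi$ with respect to $Y_a$, let $D_a$ be the one that is $\langle\cdot,\cdot\rangle_a$-orthogonal to $Y_a\p$. It is non-zero. Choose $b\in A$ for which $\norm{D_b}_b$ is \emph{smallest}, and for small $t$ define
\[ c(t)=[Y_b+tD_b]\;. \]

Now fix $a\in A$, and write $Y_a=Y_bg$ with $g\in P$. Since $D_bg$ also represents $\xi$ with respect to $Y_a$, we have $D_bg=D_a+Y_a\eta$ for some $\eta\in\p$. Restrict this equation to the rows in $I=S_a\cap S_b$. By \eqref{eq:norms}, Proposition \ref{p:rigid} and the choice of $b$,
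\[ |(Y_a\eta)_I|\leq10n^3\rho\norm{D_b}_b+\rho\norm{D_a}_a\leq11n^3\rho\norm{D_a}_a\;. \]
Then \eqref{eq:rigid} gives
\begin{equation}\label{eq:eta}
|\eta|\leq22n^4N\rho\norm{D_a}_a\leq N^{-2}\norm{D_a}_a\;.
\end{equation}

Write $Y$, $D$ and $E$ for $Y_a$, $D_a$ and $Y_a-C_a$. Both $D$ and $E$ are orthogonal to $Y\p$, and $\norm E_a\leq2$. We have
\[ c(t)=[Y(1+t\eta)+tD]=[Z(t)],\qquad\text{where }Z(t)=Y+tD(1+t\eta)^{-1}. \]
The minimiser for $q_a(c(t))$ depends smoothly on $t$ and equals $Y$ at $t=0$. It therefore has the form $Z(t)\bigl(1+t\zeta+t^2\zeta'+O(t^3)\bigr)$ with $\zeta,\zeta'\in\p$. Its difference from $C_a$ is
\[ E+t(D+Y\zeta)+t^2\bigl(D(\zeta-\eta)+Y\zeta'\bigr)+O(t^3). \]
Taking the coefficient of $t^2$ in the squared norm, and using orthogonality, we obtain
\begin{equation}\label{eq:hess}
\tfrac12(q_a\circ c)''(0)=\norm D_a^2+\norm{Y\zeta}_a^2+2\langle E,D(\zeta-\eta)\rangle_a\;.
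\end{equation}
By \eqref{eq:lower} and \eqref{eq:norms}, $|\zeta|\leq2n|(Y\zeta)_{S_a}|\leq2n\rho\norm{Y\zeta}_a$. Together with \eqref{eq:norms} and \eqref{eq:eta}, this yields
\begin{align*}
2\,|\langle E,D(\zeta-\eta)\rangle_a|
&\leq8N\norm D_a\bigl(|\zeta|+|\eta|\bigr)\\
&\leq16nN^{-3}\norm D_a\norm{Y\zeta}_a+8N^{-1}\norm D_a^2\\
&\leq\tfrac12\bigl(\norm D_a^2+\norm{Y\zeta}_a^2\bigr).
\end{align*}
So \eqref{eq:hess} is at least $\frac12\norm D_a^2$, which is positive. The curve $c$ did not depend on $a$, and \Cnd{C} follows.

\subsection*{Proof of condition \Cnd{P}}
Let $x,x'\in\bigcap_{a\in A}U_a$, and put $Y_a=Y_a(x)$, $Y'_a=Y_a(x')$ and $\Delta_a=Y'_a-Y_a$. Thus $\norm{\Delta_a}_a\leq2$. Fix any $b\in A$. The matrices $Y_b+t\Delta_b$, for $0\leq t\leq1$, are $b$-close and so have rank $k$. Hence
\[ x_t=[Y_b+t\Delta_b] \]
is a path from $x$ to $x'$.

Let $a\in A$, and write $Y_a=Y_bg$ with $g\in P$. Since $Y'_bg$ represents $x'$, we have $Y'_bg=Y'_a(1+\eta)$ for some $\eta\in\p$. Equivalently,
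\[ Y'_a\eta=\Delta_bg-\Delta_a\;. \]
On the rows in $S_a\cap S_b$, the right-hand side has Frobenius norm at most $22n^3\rho$. Applying \eqref{eq:rigid} to the pair $Y'_a$, $Y'_b$, we get $|\eta|\leq44n^4N\rho\leq N^{-2}$. In particular $1+t\eta\in P$ and $\norm{(1+t\eta)^{-1}}\leq2$.

Now
\[ (Y_b+t\Delta_b)g=(1-t)Y_a+tY'_a(1+\eta)=Y_a(1+t\eta)+t\Delta_a(1+\eta). \]
Multiplying on the right by $(1+t\eta)^{-1}$, we see that $x_t$ is represented by
\[ (Y_a+t\Delta_a)+t(1-t)\,\Delta_a\eta(1+t\eta)^{-1}. \]
The first summand is a convex combination of $Y_a$ and $Y'_a$, so it lies within $\norm\cdot_a$-distance $1$ of $C_a$. By \eqref{eq:norms}, the second has norm at most $\frac14\cdot2N\cdot2N^{-2}\cdot2=2/N$. Therefore $q_a(x_t)\leq(1+2/N)^2\leq2$, which proves \Cnd{P}.

This establishes Proposition \ref{p:key}, and with it Theorems \ref{t:technical} and \ref{t:main}.

\section{Applications}\label{s:app}

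\subsection*{The growth of the covering type}
For lower bounds we use the Postnikov factorization theorem of \cite[\S1.2]{FHMNV}, in the following form. \emph{For each $r\geq1$ there is a constant $C_r$ such that every finite simplicial complex $K$ with $v\geq2$ vertices admits a map to a finite CW complex of dimension at most $C_r\log^2v$, through which every map from $K$ to a CW complex with no homotopy above degree $r$ factors up to homotopy.}

Take the target to be an Eilenberg--Mac\,Lane space, and $r=d\leq4$. We deduce that there is an absolute constant $c>0$ with the following property: if $\ell\geq 1$ and some $\alpha\in H^d(K;\mathbb Z/2)$ has $\alpha^\ell\neq0$, then
\begin{equation}\label{eq:cup}
v\geq\exp(c\sqrt\ell\,)\;.
\end{equation}

\begin{thm}\label{t:growth}
Let $M$ be a flag manifold of rank $k$ in $\F^n$, of real dimension $D$. Then
\[ c\sqrt{n-k}\ \leq\ \log\ct(M)\ \leq\ Ck^{3/2}\sqrt n\,\log^{5/2}(2k)\,\log n\;. \]
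Consequently, as $n\to\infty$:
\begin{enumerate}[$(a)$]
\item if $k=n^{o(1)}$, and in particular if $k$ is fixed, then $\ct(M)=\exp(D^{1/2+o(1)})$;
\item if $k=o(n/\log^7n)$, then $\ct(M)=\exp(o(D))$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bound is Theorem \ref{t:main}. For the lower bound, map $\F P^{n-k}$ to $M$ by sending the line through $u\in\F^{n-k+1}$ to the flag represented by the matrix with columns $u,e_{n-k+2},\dots,e_n$. The tautological bundle $V_r$ pulls back to the sum of the tautological line bundle and a trivial bundle. Hence the Stiefel--Whitney class $\alpha=w_d(V_r)$ pulls back to the generator of $H^d(\F P^{n-k};\mathbb Z/2)$. Thus $\alpha^{n-k}\neq0$, and \eqref{eq:cup} applies to any complex homotopy equivalent to $M$.

Parts $(a)$ and $(b)$ follow because $k(n-k)\leq D\leq4kn$.
\end{proof}

\begin{rem}
A good cover of a manifold lifts to a good cover of any double cover, with twice as many members. So the upper bound also holds for oriented real Grassmannians.
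\end{rem}

\begin{rem}
For real and complex Grassmannians, \cite{FHMNV} gives the stronger lower bound $\log\ct=\Omega(\sqrt{k(n-k)})$. When $k\leq n/2$, our upper bound exceeds this by a factor of $k$ and some logarithms. We do not know which bound is closer to the truth for large $k$.
\end{rem}

\subsection*{Universal vector bundles}
Call an $\F$-vector bundle of rank $k$ over a complex $K$ \emph{$\ell$-universal} if, for every CW complex $T$ of dimension at most $\ell$, pulling it back gives a bijection from $[T,K]$ to the set of isomorphism classes of $\F$-vector bundles of rank $k$ over $T$.

\begin{propn}
Fix $\F$ and $k\geq1$. The least number of vertices of a finite simplicial complex which carries an $\ell$-universal bundle of rank $k$ is $\exp(\ell^{1/2+o(1)})$ as $\ell\to\infty$.
\end{propn}

\begin{proof}
Let $n=\ell+k+1$. The Stiefel manifold of $k$-frames in $\F^n$ is $\ell$-connected, so the tautological bundle over $G_k(\F^n)$ is $\ell$-universal. Transport it to the nerve of the cover in Theorem \ref{t:main}. This nerve has $\exp(O(\sqrt\ell\log\ell))$ vertices.

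Conversely, let $j=\lfloor\ell/d\rfloor$. An $\ell$-universal bundle over $K$ induces, over $\F P^j$, the sum of the tautological line bundle and a trivial bundle of rank $k-1$. Its class $w_d$ therefore has non-zero $j$th power, and by \eqref{eq:cup} the complex $K$ has at least $\exp(c\sqrt j\,)$ vertices.
\end{proof}

\begin{rem}
It remains open whether, for fixed $k\geq2$, the Grassmannian $G_k(\R^n)$ has an actual triangulation with $\exp(n^{1/2+o(1)})$ vertices. Theorem \ref{t:main} shows that no invariant of its homotopy type can rule this out.
\end{rem}

\end{document}
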